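\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Noetherian Hopf algebras with bounded growth rates are affine]
{A Noetherian Hopf algebra is affine if its simple subcoalgebras have bounded growth rates}
\author{Claude}
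\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\K$ be a field. The growth rate of a finite-dimensional subcoalgebra $C$ of a Hopf algebra over $\K$ is $\omega(C)=\lim_n(\dim C^n)^{1/n}$. We prove that a Noetherian Hopf algebra is affine whenever the growth rates of its simple subcoalgebras are bounded. The algebra may have exponential growth and contain free subalgebras, and its simple comodules may have unbounded dimension. This follows from a necessary and sufficient criterion for affineness that sharpens the Hopf coradical criterion of Jia and Zhang. We also prove affineness when the Hopf coradical is co-Frobenius.

The main tool is a maximum principle for comodules. It shows that a weakly finite Hopf algebra with bijective antipode is faithfully flat over every Hopf subalgebra whose simple subcoalgebras have bounded growth rates. The Wu--Zhang question in full generality is not settled here.
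\end{abstract}

\maketitle

\section*{Introduction}

We call a $\K$-algebra \textit{affine} when it has a finite set of algebra generators. Noetherian algebras need not be affine, as the field $\K(x)$ shows. Molnar \cite{Mo1975} found that there are no such examples among commutative or cocommutative Hopf algebras, and Wu and Zhang later asked whether there are any among Hopf algebras at all (see also \cite[Question 2.1]{Br2026}):

\medskip
\noindent
\textbf{Question \cite[Question 5.1]{WZ2003}}.
\textit{Must a Noetherian Hopf algebra be affine?}
\medskip

Two lines of attack have been successful. The first goes through the coradical $H_{(0)}$. Noetherian pointed Hopf algebras are affine by work of Goodearl and Zhang \cite{GZ2017} and of Jia and Zhang \cite{JZ2025}. In \cite{JZ2026}, which is the starting point of the present paper, Jia and Zhang proved that a Noetherian Hopf algebra is affine if and only if its Hopf coradical $H_{[0]}$, the subalgebra generated by $H_{(0)}$, is affine. They deduced a positive answer when $H_{(0)}$ is a subalgebra. Their criterion gives no information when $H_{(0)}$ generates $H$, and they single out that case as the remaining one.

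The second line is ring-theoretic. Sciandra \cite{Sc2026} proved that the antipode of a Noetherian Hopf algebra is bijective. Building on this, Huang, Tang, Wang and Zhang \cite{HTWZ2026} proved affineness for Noetherian Hopf algebras with no free subalgebra of rank two, and so for those that are PI or locally of subexponential growth. Their method needs an affine subalgebra with an Ore property. Free subalgebras can destroy that property, and they already occur in polycyclic group algebras.

In this paper we treat Hopf algebras that may be generated by their coradical and may contain free subalgebras. For a non-zero finite-dimensional subcoalgebra $C$, put
\[
\omega(C):=\lim_{n\to\infty}(\dim C^n)^{1/n}.
\]
We prove that a Noetherian Hopf algebra is affine if $\omega(C)$ stays bounded as $C$ runs over the \emph{simple} subcoalgebras. Each simple subcoalgebra is examined on its own, and it is allowed to grow exponentially.

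The difficulty is as follows. Since the augmentation ideal $H^+$ is finitely generated as a left ideal, $H$ has a finitely generated Hopf subalgebra $K$ with $HK^+=H^+$. Faithful flatness of $H$ over $K$ would give $K=H$. However, faithful flatness over Hopf subalgebras fails in general \cite{Scha2000}, and can fail even when $K$ is finite-dimensional \cite{Sk2025}. We establish it by attaching a bounded slope to each comodule and proving a maximum principle for slopes.

The paper is arranged as follows. Section~\ref{sec:1} fixes notation and states the results that we quote. In Section~\ref{sec:2} we describe the morphisms between free Hopf modules and define slopes. Section~\ref{sec:3} contains the two lemmas in which weak finiteness is used. In Section~\ref{sec:4} we prove the maximum principle (Proposition~\ref{prop:max}). In Section~\ref{sec:5} we convert it into flatness:

\medskip
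\noindent
\textbf{Theorem A.} (Theorem~\ref{thm:flat})\ \
\textit{Let $H$ be a weakly finite Hopf algebra with bijective antipode, and let $K$ be a Hopf subalgebra whose simple subcoalgebras have bounded growth rates. Then the antipode of $K$ is bijective, and $H$ is left and right faithfully flat over $K$.}
\medskip

The hypothesis on $K$ holds if $K$ is finite-dimensional, pointed, commutative or locally PI. For these classes, compare the theorems of Nichols and Zoeller \cite{NZ1989}, Radford \cite{Ra1977} and Skryabin \cite{Sk2007,Sk2020}.

Section~\ref{sec:6} is devoted to affineness. Call a simple subcoalgebra $D$ \textit{moderate} if $\omega(C)$ is bounded on the set of simple subcoalgebras $C$ with $DC+CD\not\subseteq H_{(0)}$. The bound may depend on $D$.

\medskip
\noindent
\textbf{Theorem B.} (Theorem~\ref{thm:criterion})\ \
\textit{A left or right Noetherian Hopf algebra $H$ is affine if and only if some affine subalgebra of $H$ contains every simple subcoalgebra that is not moderate.}
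\medskip

The criterion of \cite{JZ2026} requires an affine subalgebra containing \emph{all} simple subcoalgebras. It is therefore a consequence of Theorem~B, and our proof does not use it. The main applications are the following.

\medskip
\noindent
\textbf{Theorem C.} (Corollary~\ref{cor:bounded} and Theorem~\ref{thm:coFrob})\ \
\textit{A left or right Noetherian Hopf algebra $H$ is affine in each of the following cases:}
\begin{itemize}
\item[$\mathrm{(a)}$] \textit{the simple subcoalgebras of $H$ have bounded growth rates;}
\item[$\mathrm{(b)}$] \textit{the Hopf coradical $H_{[0]}$ is co-Frobenius.}
\end{itemize}
\textit{In case $\mathrm{(a)}$, $H$ is faithfully flat over all its Hopf subalgebras, and these are Noetherian and affine.}
\medskip

Case (a) contains the pointed case and the locally PI and subexponential cases of \cite{HTWZ2026}. We do not claim that it contains their theorem on algebras without free subalgebras. Case (b) contains the case in which $H_{(0)}$ is a subalgebra. We have not been able to remove the hypotheses, so the Wu--Zhang question remains open. Corollary~\ref{cor:counter} records what a counterexample would have to contain.

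Several ideas come from earlier work. Comparing $K$ with the one-sided ideal generated by $K^+$ goes back to Takeuchi \cite{Ta1972}, and is the basis of \cite{GZ2017,HTWZ2026}. The proof of Lemma~\ref{lem:free} is Skryabin's argument with the ideal of relations \cite{Sk2007}, adapted to our setting. Lemma~\ref{lem:bijection} rests on the theory of noncommutative rank \cite{FR2004,IQS2018}. Section~\ref{sec:4} is modelled on the classical derivation of Liouville's theorem from a Harnack inequality, and the constant in our inequality is a ratio of F\o lner type.

\section{Preliminaries}\label{sec:1}

The field $\K$ is arbitrary, and unadorned $\otimes$ and $\Hom$ are taken over $\K$.

\subsection{Hopf algebras and Hopf modules}
\quad

Our general reference is \cite{Mo1993}. Let $H$ be a Hopf algebra with coproduct $\Delta$, counit $\epsilon$ and antipode $S$. A \textit{Hopf subalgebra} is a sub-bialgebra $K$ with $S(K)\subseteq K$. We do not assume that $S(K)=K$. We write $K^+=K\cap\ker\epsilon$.

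By a comodule we mean a right $H$-comodule, with coaction $x\mapsto\sum x_{(0)}\otimes x_{(1)}$. For a finite-dimensional comodule $X$, we write $|X|$ for its dimension and $C_X$ for its coefficient coalgebra. Then $C_{X\otimes Y}=C_XC_Y$. The comodule $X$ is semisimple if and only if $C_X\subseteq H_{(0)}$, and $C_X$ is simple if $X$ is simple. We call $X$ a \textit{$K$-comodule} if $C_X\subseteq K$.

A \textit{Hopf module} for the pair $K\subseteq H$ is a right $K$-module $M$ that is also a comodule, such that the action $M\otimes K\to M$ is colinear. Hopf modules form an abelian category, whose morphism spaces we denote by $\Hom^H_K$. Examples are $H$, $H/K$, and the \textit{free} Hopf module $X\otimes K$ on a comodule $X$, with the diagonal coaction. Restriction identifies $\Hom^H_K(X\otimes K,M)$ with the space of colinear maps $X\to M$.

A ring is \textit{weakly finite} if every square matrix over it with a one-sided inverse is invertible. Equivalently, any $n$ generators of a free module of rank $n$ form a basis. One-sided Noetherian rings are weakly finite, and the property passes to matrix rings and to subrings.

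\begin{lemma}\cite[Theorem 6.1 and Corollary 6.2]{Sc2026}\label{lem:Sc}
A left or right Noetherian Hopf algebra has bijective antipode and is Noetherian on both sides.
\end{lemma}

\subsection{Growth rates}
\quad

Let $S$ be bijective, and let $C$ be a non-zero finite-dimensional subcoalgebra of $H$. The span $C^n$ of all products of $n$ elements of $C$ is a non-zero subcoalgebra, and $\dim C^n$ is submultiplicative in $n$. Hence the \textit{growth rate} $\omega(C)=\lim_n(\dim C^n)^{1/n}$ exists, and
\[
1\le\omega(C)\le\dim C,\qquad \omega(S(C))=\omega(C).
\]
If $C$ lies in a Hopf subalgebra $K$, we define its \textit{expansion} in $K$ by
\[
e_K(C):=\inf_F\frac{\dim S(C)F}{\dim F},
\]
where $F$ runs over the non-zero finite-dimensional right coideals of $K$. Taking $F=S(C)^n$ for $n\ge1$, we obtain
\begin{equation}\label{eq:e-omega}
e_K(C)\le\inf_{n\ge1}\frac{\dim S(C)^{n+1}}{\dim S(C)^{n}}\le\omega(C).
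\end{equation}

\subsection{Noncommutative rank}
\quad

For a subspace $\cB\subseteq\Hom(E,E')$ and a subspace $T\subseteq E$, let $\cB T$ denote the span of all $\varphi(t)$ with $\varphi\in\cB$ and $t\in T$. The following result says that the noncommutative rank of $\cB$ is attained by a matrix amplification and is certified by a subspace.

\begin{lemma}\cite{FR2004,IQS2018}\label{lem:ncrank}
Let $E$ and $E'$ be vector spaces of the same finite dimension, and let $\cB$ be a subspace of $\Hom(E,E')$. Then there exist $m\ge1$, a map $\varphi\in\cB\otimes M_m(\K)\subseteq\Hom(E^m,E'^{\,m})$ and a subspace $T\subseteq E$ such that
\[
\dim\ker\varphi=m\,(\dim T-\dim\cB T).
\]
\end{lemma}

This holds over every field. The case of a finite field $\K$ follows from that of a large finite extension $\K'$. Indeed, $\K'$ embeds in a matrix algebra over $\K$, and the smallest subspace maximizing $\dim T-\dim\cB T$ is Galois stable, hence defined over $\K$.

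\section{Morphisms of Free Hopf Modules and Slopes}\label{sec:2}

In Sections~\ref{sec:2}--\ref{sec:5}, $H$ is a weakly finite Hopf algebra with bijective antipode, and $K$ is a Hopf subalgebra of $H$. The letters $P,Q,R,U,V,W,X,Y$ denote finite-dimensional comodules.

We identify $\Hom(X,Y)\otimes H$ with the space of right $H$-linear maps $X\otimes H\to Y\otimes H$. The coaction of $X$ defines an automorphism $c_X$ of the right $H$-module $X\otimes H$:
\[
c_X(x\otimes h)=\sum x_{(0)}\otimes x_{(1)}h,\qquad c_X^{-1}(x\otimes h)=\sum x_{(0)}\otimes S(x_{(1)})h.
\]
It carries the diagonal coaction on $X\otimes H$ to the coaction $\id\otimes\Delta$. Since $S$ is injective, we have for every subspace $T\subseteq X$ and every $x\in X$:
\begin{equation}\label{eq:generated}
c_X^{-1}(x\otimes1)\in T\otimes H\ \Longrightarrow\ T\text{ contains the subcomodule generated by }x.
\end{equation}

\begin{definition}
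For a linear map $\varphi\colon X\to Y$, put
\[
\wh\varphi:=c_Y^{-1}(\varphi\otimes\id)c_X\in\Hom(X,Y)\otimes H.
\]
A subspace $\cZ\subseteq\Hom(X,Y)$ is \textit{stable} if $\wh\varphi\in\cZ\otimes H$ for all $\varphi\in\cZ$. We set
\[
\cA(X,Y):=\{\varphi\in\Hom(X,Y)\mid\wh\varphi\in\Hom(X,Y)\otimes K\}.
\]
\end{definition}

Clearly $\wh{\psi\varphi}=\wh\psi\,\wh\varphi$ and $(\id\otimes\epsilon)\wh\varphi=\varphi$. The basic properties of this construction are as follows.

\begin{lemma}\label{lem:hat}
Write $\wh\varphi=\sum\varphi_{(0)}\otimes\varphi_{(-1)}$.
\begin{itemize}
\item[(a)] The rule $\varphi\mapsto\sum\varphi_{(-1)}\otimes\varphi_{(0)}$ is a left $H$-coaction on $\Hom(X,Y)$. We have $\wh\varphi\in\cA(X,Y)\otimes K$ for all $\varphi\in\cA(X,Y)$; in particular, $\cA(X,Y)$ is stable.
\item[(b)] The map $\varphi\mapsto\wh\varphi$ is a bijection from $\cA(X,Y)$ onto $\Hom^H_K(X\otimes K,Y\otimes K)$.
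\item[(c)] If $\cZ\subseteq\Hom(X,Y)$ is stable, then $\cZ X$ is a subcomodule of $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) In leg notation, $(\id\otimes\Delta)c_X=(c_X)_{12}(c_X)_{13}$. Therefore
\[
(\id\otimes\Delta)\wh\varphi=(c_Y)_{13}^{-1}\,\wh\varphi_{12}\,(c_X)_{13},
\]
which is the coassociativity of the stated coaction. As $K$ is a subcoalgebra, the vectors with coefficients in $K$ form a subcomodule, and this subcomodule is $\cA(X,Y)$.

(b) A $K$-linear map $X\otimes K\to Y\otimes K$ is an element $f\in\Hom(X,Y)\otimes K$. It is colinear if and only if its extension $X\otimes H\to Y\otimes H$ is colinear. This means that $c_Yfc_X^{-1}$ is colinear for the coactions $\id\otimes\Delta$, that is, $c_Yfc_X^{-1}=\varphi\otimes\id$ for some $\varphi$.

(c) For $\varphi\in\cZ$ and $x\in X$, we have $c_Y^{-1}(\varphi(x)\otimes1)=\wh\varphi\,c_X^{-1}(x\otimes1)\in\cZ X\otimes H$. Now apply \eqref{eq:generated}.
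\end{proof}

If $V$ is a $K$-comodule, then $c_V$ and $c_V^{-1}$ both preserve $V\otimes K$, because $S(K)\subseteq K$. Thus $V\otimes K\cong K^{|V|}$, and for every $X$ there is an isomorphism of Hopf modules
\begin{equation}\label{eq:absorb}
X\otimes V\otimes K\cong(X\otimes K)^{|V|}.
\end{equation}

\begin{definition}
Put $a(Y,X):=\dim\cA(Y,X)$. For $X\neq0$, the \textit{slope} of $X$ with respect to $Y$ is
\[
s_Y(X):=\frac{a(Y,X)}{|X|}.
\]
\end{definition}

\begin{lemma}\label{lem:slope}
The following hold for every $Y$.
\begin{itemize}
\item[(a)] $0\le s_Y(X)\le|Y|$, and $s_Y(X\otimes V)=s_Y(X)$ for every non-zero $K$-comodule $V$.
\item[(b)] For a subcomodule $X'\subseteq X$, we have $a(Y,X)\le a(Y,X')+a(Y,X/X')$. If equality holds for $Y=X/X'$, then $X\otimes K\to(X/X')\otimes K$ is a split epimorphism of Hopf modules.
\item[(c)] If $\cA(X^p,X'^{\,q})$ contains a bijective map for some $p,q\ge1$, then $s_Y(X)\le s_Y(X')$.
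\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hat}(b), $a(Y,X)=\dim\Hom^H_K(Y\otimes K,X\otimes K)$. Part (a) follows from $\cA(Y,X)\subseteq\Hom(Y,X)$ and \eqref{eq:absorb}. Part (b) is the left exactness of $\Hom^H_K(Y\otimes K,-)$; in the case of equality, the identity of $(X/X')\otimes K$ lifts to $X\otimes K$. For (c), composition with the given bijection embeds $\cA(Y,X^p)$ in $\cA(Y,X'^{\,q})$, and $p|X|=q|X'|$.
\end{proof}

\section{Two Consequences of Weak Finiteness}\label{sec:3}

Our first lemma produces bijective maps, and so makes Lemma~\ref{lem:slope}(c) applicable.

\begin{lemma}\label{lem:bijection}
Let $W$ be a simple comodule, let $Q\ne0$, and let $\cZ\subseteq\Hom(W,Q)$ be a stable subspace with $\cZ W=Q$. Then there exist $p,q\ge1$ and a bijective linear map $\varphi\colon W^p\to Q^q$ all of whose blocks lie in $\cZ$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:ncrank} to the space of maps $W^{|Q|}\to Q^{|W|}$ with blocks in $\cZ$, and let $m$ be the integer it provides. Put
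\[
p=m|Q|,\qquad q=m|W|,\qquad E=W^p,\qquad E'=Q^q.
\]
Let $\cB\subseteq\Hom(E,E')$ be the space of all maps with blocks in $\cZ$; it is stable. Taking the $m$-th direct power of the subspace given by Lemma~\ref{lem:ncrank}, we obtain $\varphi\in\cB$ and $T\subseteq E$ with
\begin{equation}\label{eq:witness}
\dim\ker\varphi=\dim T-\dim T',\qquad\text{where }T':=\cB T.
\end{equation}
Since $\dim E=\dim E'$, it suffices to show that $\varphi$ is injective.

Choose a complement $E_1$ of $T$ in $E$. By \eqref{eq:witness}, the rank of $\varphi$ is $r=\dim T'+\dim E_1$. Since $\wh\varphi\in\cB\otimes H$, it maps $T\otimes H$ into $T'\otimes H$. Hence $\wh\varphi=\alpha\beta$ factors through the free module $G=(T'\otimes H)\oplus(E_1\otimes H)$ of rank $r$, where
\[
\beta(t+e)=(\wh\varphi(t),e),\qquad\alpha(t',e)=t'+\wh\varphi(e)
\]
for $t\in T\otimes H$, $t'\in T'\otimes H$ and $e\in E_1\otimes H$.

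On the other hand, $\wh\varphi=c_{E'}^{-1}(\varphi\otimes\id)c_E$ and $\varphi$ has rank $r$. So there are $H$-linear maps $u\colon H^r\to E\otimes H$ and $v\colon E'\otimes H\to H^r$ with $v\wh\varphi u=\id$. Thus $(v\alpha)(\beta u)=\id$, where both factors are maps between free modules of rank $r$. By weak finiteness $v\alpha$ is bijective, so $\alpha$ is injective. It follows that
\[
c_E^{-1}(\ker\varphi\otimes H)=\ker\wh\varphi=\ker\beta\subseteq T\otimes H.
\]

Suppose that $\ker\varphi\neq0$. By \eqref{eq:generated}, $T$ contains a non-zero subcomodule of $W^p$, and hence the image of a colinear embedding $W\to W^p$. Some component of this embedding, say the $i$-th, is non-zero, and therefore bijective. Apply to $T$ the elements of $\cB$ that have a single non-zero block, lying in column $i$. This shows that $T'$ contains $\cZ W=Q$ in each of the $q$ coordinates, so $T'=E'$. Now \eqref{eq:witness} gives $\dim\ker\varphi\le0$, a contradiction.
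\end{proof}

The second lemma concerns the finite-dimensional algebra $\cA(W,W)$. Its proof follows Skryabin \cite{Sk2007}.

\begin{lemma}\label{lem:free}
Let $W$ be a simple comodule and $A:=\cA(W,W)$. Then $W^l$ is a free left $A$-module for some $l\ge1$.
\end{lemma}

\begin{proof}
Choose a maximal ideal $\mathfrak m$ of $A$ for which $\dim(W/\mathfrak mW)/\dim(A/\mathfrak m)$ is largest. This ratio is positive; write it as $n/l$, and put $M=W^l$. Then $M/\mathfrak mM$ is free of rank $n$ over $A/\mathfrak m$, and $M/\mathfrak m'M$ is generated by $n$ elements for every maximal ideal $\mathfrak m'$. By the Chinese remainder theorem and Nakayama's lemma, $M$ has generators $e_1,\ldots,e_n$ whose images form a basis of $M/\mathfrak mM$.

Let $J$ be the two-sided ideal of $A$ generated by the coefficients of all relations $\sum_i\varphi_ie_i=0$. Then $J\subseteq\mathfrak m$, and $M/JM$ is free of rank $n$ over $A/J$. We must show that $J=0$.

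Regard $M\otimes H$ as a left $A\otimes H$-module, and put $\delta(x)=c_M^{-1}(x\otimes1)$ for $x\in M$. Then
\[
\delta(\varphi x)=\wh\varphi\,\delta(x)\quad(\varphi\in A),\qquad x\otimes1=\sum\bigl(1\otimes S^2(x_{(1)})\bigr)\delta(x_{(0)}),
\]
and $\wh\varphi\in A\otimes H$ by Lemma~\ref{lem:hat}(a). Hence $\delta(e_1),\ldots,\delta(e_n)$ generate $M\otimes H$. The ring $(A/J)\otimes H$ embeds in a matrix ring over $H$, so it is weakly finite. The images of the $\delta(e_i)$ therefore form a basis of the free module $(M/JM)\otimes H$ over this ring.

A relation $\sum\varphi_ie_i=0$ gives $\sum\wh\varphi_i\,\delta(e_i)=0$, and so $\wh\varphi_i\in J\otimes H$ for all $i$. As $\varphi\mapsto\wh\varphi$ is multiplicative, $J$ is stable. By Lemma~\ref{lem:hat}(c), $JW$ is a subcomodule of $W$. It lies in $\mathfrak mW\neq W$, so $JW=0$. Since $A$ acts faithfully on $W$, we conclude that $J=0$.
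\end{proof}

\section{A Maximum Principle}\label{sec:4}

For a simple comodule $W$, let $\cQ(W)$ be the class of non-zero quotients of the comodules $W\otimes V$, where $V$ runs over the $K$-comodules. Note that $W\in\cQ(W)$. Our goal is to show, under suitable hypotheses, that slopes are constant on $\cQ(W)$. One inequality always holds.

\begin{lemma}\label{lem:lower}
Let $W$ be simple, let $V$ be a $K$-comodule, and let $Q$ be a non-zero quotient of $W\otimes V$. Then there is a bijective linear map $\varphi\colon W^p\to Q^q$, for some $p,q\ge1$, such that
\[
\wh\varphi\in\Hom(W^p,Q^q)\otimes S(C_V).
\]
In particular, $s_Y(W)\le s_Y(Q)$ for all $Y$.
\end{lemma}

\begin{proof}
Let $\pi\colon W\otimes V\to Q$ be the quotient map. For $v\in V$, define $\varphi_v\colon W\to Q$ by $\varphi_v(w)=\pi(w\otimes v)$. Since $\pi$ is colinear,
\begin{align*}
c_Q\Bigl(\sum\pi(w\otimes v_{(0)})\otimes S(v_{(1)})h\Bigr)
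&=\sum\pi(w_{(0)}\otimes v_{(0)})\otimes w_{(1)}v_{(1)}S(v_{(2)})h\\
&=(\varphi_v\otimes\id)\,c_W(w\otimes h).
\end{align*}
Hence $\wh{\varphi_v}=\sum\varphi_{v_{(0)}}\otimes S(v_{(1)})$. The space $\cZ=\{\varphi_v\mid v\in V\}$ is therefore stable, and $\cZ W=Q$. Lemma~\ref{lem:bijection} provides $\varphi$. Since $S(C_V)\subseteq K$, we have $\varphi\in\cA(W^p,Q^q)$, and Lemma~\ref{lem:slope}(c) applies.
\end{proof}

The next inequality is the heart of the paper. It says that a quotient of $W\otimes V$ can have nearly maximal slope only if $C_V$ has large expansion, or if the slope of $W$ is itself nearly maximal.

\begin{lemma}\label{lem:harnack}
Let $W$ be simple, fix $Y$, and put $s=s_Y$ and $s^*=\sup\{s(Q)\mid Q\in\cQ(W)\}$. Let $V$ be a $K$-comodule, and let $Q$ be a non-zero quotient of $W\otimes V$. Then
\[
s^*-s(W)\le e_K(C_V)\,\bigl(s^*-s(Q)\bigr).
\]
\end{lemma}

\begin{proof}
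The supremum $s^*$ is finite by Lemma~\ref{lem:slope}(a). Let $\varphi$ be as in Lemma~\ref{lem:lower}, and put $d=p|W|=q|Q|$. Let $F$ be a non-zero finite-dimensional right coideal of $K$. Then $F':=S(C_V)F$ is again a finite-dimensional right coideal of $K$, so both $F$ and $F'$ are $K$-comodules.

The map $\wh\varphi$ is colinear and injective, and it carries $W^p\otimes F$ into $Q^q\otimes F'$. We obtain an exact sequence of comodules
\[
0\longrightarrow W^p\otimes F\longrightarrow Q^q\otimes F'\longrightarrow R\longrightarrow0.
\]
The comodule $R$ is a quotient of $W\otimes(V^q\otimes F')$. Hence $R=0$ or $R\in\cQ(W)$, and in either case $a(Y,R)\le s^*|R|$. By Lemma~\ref{lem:slope}(a) and (b),
\[
s(Q)\,d\,|F'|\le s(W)\,d\,|F|+s^*\,d\,\bigl(|F'|-|F|\bigr).
\]
This rearranges to
\[
s^*-s(W)\le\frac{|F'|}{|F|}\bigl(s^*-s(Q)\bigr).
\]
Now take the infimum over $F$.
\end{proof}

No bound on the expansion will be needed when $W\otimes V$ is semisimple, or becomes split after a further tensoring. For $P\neq0$, we say that $X$ is \textit{$P$-split} if $X'\otimes P$ is a direct summand of the comodule $X\otimes P$ for every subcomodule $X'\subseteq X$. Thus semisimple comodules are $\K$-split.

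\begin{definition}\label{def:admissible}
The Hopf subalgebra $K$ is \textit{admissible} in $H$ if for every simple comodule $W$ with $C_W\not\subseteq K$ there is a real number $N\ge1$ with the following property. Each simple $K$-comodule $V$ satisfies at least one of these conditions:
\begin{itemize}
\item[(i)] $e_K(C_V)\le N$;
\item[(ii)] $W\otimes V$ is $P$-split for some non-zero $K$-comodule $P$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:max}
Let $K$ be admissible, and let $W$ be a simple comodule. Then $s_Y(Q)=s_Y(W)$ for all $Q\in\cQ(W)$ and all $Y$.
\end{proposition}

\begin{proof}
If $W$ is a $K$-comodule, then so is $Q$, and both slopes equal $s_Y(\K)$ by Lemma~\ref{lem:slope}(a). Assume therefore that $C_W\not\subseteq K$, and let $N$ be as in Definition~\ref{def:admissible}. Keep the notation $s$ and $s^*$ of Lemma~\ref{lem:harnack}, and put $g=s^*-s(W)\ge0$. In view of Lemma~\ref{lem:lower}, we only have to prove that $g=0$.

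A composition series of a $K$-comodule $V$ induces a filtration on each quotient of $W\otimes V$. Its factors are quotients of the comodules $W\otimes V_i$, where the $V_i$ are simple $K$-comodules. By Lemma~\ref{lem:slope}(b), $s^*$ is therefore the supremum of $s(Q)$ over the non-zero quotients $Q=(W\otimes V)/X$ with $V$ a \emph{simple} $K$-comodule. We claim that every such $Q$ satisfies
\begin{equation}\label{eq:gap}
s(Q)\le s^*-g/N.
\end{equation}

\medskip
\noindent
\textit{Case 1}: $V$ satisfies (i). Then \eqref{eq:gap} follows from Lemma~\ref{lem:harnack}.

\medskip
\noindent
\textit{Case 2}: $V$ satisfies (ii). If $X=0$, then $s(Q)=s(W)$. Otherwise,
\[
W\otimes V\otimes P\cong(X\otimes P)\oplus(Q\otimes P).
\]
In particular $X\otimes P\in\cQ(W)$, so $s(X\otimes P)\ge s(W)$ by Lemma~\ref{lem:lower}. The slope of the left-hand side is $s(W)$, and it is a weighted mean, with positive weights, of $s(X\otimes P)$ and $s(Q\otimes P)=s(Q)$. Hence $s(Q)\le s(W)=s^*-g$, which gives \eqref{eq:gap}.

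\medskip
Taking the supremum in \eqref{eq:gap}, we get $s^*\le s^*-g/N$. Thus $g=0$.
\end{proof}

Constancy of slopes has the following structural meaning.

\begin{proposition}\label{prop:split}
Let $K$ be admissible, let $W$ be a simple comodule, and let $V$ be a $K$-comodule. For every subcomodule $X\subseteq W\otimes V$, the Hopf module $X\otimes K$ is a direct summand of $W\otimes V\otimes K$.
\end{proposition}

\begin{proof}
We show by induction on the length of $X$ that $W\otimes V\otimes K\to((W\otimes V)/X)\otimes K$ splits. This is clear for $X=0$. Let $X'\subset X$ be a subcomodule such that $U=X/X'$ is simple, and put $Q=(W\otimes V)/X'$. Then $U\subseteq Q$ and $Q/U=(W\otimes V)/X$.

By induction and \eqref{eq:absorb}, $Q\otimes K$ embeds in $(W\otimes K)^{|V|}$. Hence so does $U\otimes K$, and $\cZ:=\cA(U,W)$ is non-zero. By Lemma~\ref{lem:hat}, $\cZ$ is stable and $\cZ U$ is a non-zero subcomodule of $W$. Thus $\cZ U=W$. Lemma~\ref{lem:bijection}, applied to the simple comodule $U$, and Lemma~\ref{lem:slope}(c) now give $s_Y(U)\le s_Y(W)$ for all $Y$. Together with Proposition~\ref{prop:max}, this yields
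\[
s_Y(W)\,|Q|=a(Y,Q)\le a(Y,U)+a(Y,Q/U)\le s_Y(W)\,|U|+s_Y(W)\,|Q/U|.
\]
The two ends are equal, so equality holds throughout. By Lemma~\ref{lem:slope}(b), $Q\otimes K\to(Q/U)\otimes K$ splits. Composing the two splittings completes the induction.
\end{proof}

\section{Flatness over Hopf Subalgebras}\label{sec:5}

In this section we reduce the computation of $\Tor$ over $K$ to a computation over the finite-dimensional algebras $\cA(W,W)$.

\begin{lemma}\label{lem:tor}
Let $K$ be admissible, let $W$ be a simple comodule, and put $L=W\otimes K$ and $A=\cA(W,W)$. Let $M$ be a quotient of the Hopf module $L$, and let $T$ be the right $A$-module $\Hom^H_K(L,M)$. Then, for every left $K$-module $Z$ and every $j\ge0$,
\[
\Tor^K_j(M,Z)\cong\Tor^A_j(T,W\otimes Z),
\]
where $\varphi\in A$ acts on $W\otimes Z$ through $\wh\varphi\in A\otimes K$.
\end{lemma}

\begin{proof}
We identify $A$ with the endomorphism ring of the Hopf module $L$. Let $L^{(I)}=W\otimes K^{(I)}$ be a direct sum of copies of $L$. Every finite-dimensional subcomodule $X$ of $L^{(I)}$ lies in $W\otimes V$ for some finite-dimensional subcomodule $V\subseteq K^{(I)}$, and $V$ is a $K$-comodule. We draw two consequences.

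\medskip
\noindent
\textit{Step 1: Every Hopf submodule of $L^{(I)}$ is a quotient of a direct sum of copies of $L$.}
Such a submodule is the sum of the images of the maps $X\otimes K\to L^{(I)}$, where $X$ runs over its finite-dimensional subcomodules. By Proposition~\ref{prop:split} and \eqref{eq:absorb}, each $X\otimes K$ is a direct summand of a finite direct power of $L$.

\medskip
\noindent
\textit{Step 2: If $f\colon L^{(I)}\to M'$ is an epimorphism of Hopf modules, then every morphism $g\colon L\to M'$ factors through $f$.}
We may assume that $g\neq0$, so that $g$ is injective on $W=W\otimes1$. Choose a finite-dimensional subcomodule $X\subseteq L^{(I)}$ with $f(X)=g(W)$. Let $h\colon X\to W$ be the colinear surjection with $gh=f|_X$, and let $X'$ be its kernel. We have $X'\subseteq X\subseteq W\otimes V$ for some $K$-comodule $V$. By Proposition~\ref{prop:split}, $X'\otimes K$ is a direct summand of $W\otimes V\otimes K$, and hence of $X\otimes K$. Thus $h\otimes\id\colon X\otimes K\to L$ has a section. Its composite with the multiplication map $X\otimes K\to L^{(I)}$ is a lift of $g$.

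\medskip
By Step 1, $M$ has a resolution $\cdots\to L_1\to L_0\to M\to0$ by Hopf modules that are direct sums of copies of $L$. It is a free resolution of the $K$-module $M$. By Step 2, it remains exact under $\Hom^H_K(L,-)$. This functor commutes with direct sums, because $L$ is finitely generated over $K$. So $\Hom^H_K(L,L_\bullet)$ is a free resolution of the $A$-module $T$. Finally, evaluation gives an isomorphism of complexes
\[
\Hom^H_K(L,L_\bullet)\otimes_A(L\otimes_KZ)\cong L_\bullet\otimes_KZ,
\]
and $L\otimes_KZ=W\otimes Z$.
\end{proof}

\begin{proposition}\label{prop:fibre}
Let $K$ be admissible in $H$.
\begin{itemize}
\item[(a)] Every non-zero Hopf module $M$ satisfies $M\neq MK^+$. In particular, if $HK^+=H^+$, then $K=H$.
\item[(b)] If $S(K)=K$, then every Hopf module is a flat right $K$-module.
\end{itemize}
\end{proposition}

\begin{proof}
Call a Hopf module \textit{elementary} if it is a non-zero quotient of $W\otimes K$ for some simple comodule $W$. Every non-zero Hopf module contains a simple subcomodule, and hence an elementary Hopf submodule. It follows that every Hopf module is the union of a continuous well-ordered chain of Hopf submodules, starting at $0$, with elementary factors.

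(a) Let $M$ be elementary, and apply Lemma~\ref{lem:tor} to the trivial module $Z=\K$. Then $W\otimes Z=W$, with its natural $A$-action, and $T\neq0$. By Lemma~\ref{lem:free},
\[
M\otimes_K\K\cong T\otimes_AW\neq0,\qquad\Tor^K_1(M,\K)\cong\Tor_1^A(T,W)=0.
\]
As $\Tor$ commutes with direct limits, transfinite induction gives $\Tor_1^K(M,\K)=0$ for all Hopf modules $M$.

Now let $M\ne0$ be arbitrary, and let $M'\subseteq M$ be elementary. Since $\Tor^K_1(M/M',\K)=0$, the non-zero space $M'\otimes_K\K$ embeds in $M\otimes_K\K=M/MK^+$. This proves the first assertion. For the second, apply it to $M=H/K$, for which $M/MK^+=H/(K+HK^+)$.

(b) It suffices to show that an elementary $M$ is flat. By Lemma~\ref{lem:tor}, this follows if $W\otimes Z$ is projective over $A$ for every left $K$-module $Z$. By Lemma~\ref{lem:free}, $(W\otimes Z)^l\cong(A\otimes Z)^n$ as $A\otimes K$-modules, for some $l,n\ge1$. Consider the map
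\[
A\otimes Z\longrightarrow A\otimes Z,\qquad\varphi\otimes z\longmapsto\sum\varphi_{(0)}\otimes\varphi_{(-1)}z.
\]
It is $A$-linear when $A$ acts on the source by left multiplication and on the target through $\psi\mapsto\wh\psi$. Since $S^{-1}(K)=K$, Lemma~\ref{lem:hat}(a) shows that it has the inverse $\varphi\otimes z\mapsto\sum\varphi_{(0)}\otimes S^{-1}(\varphi_{(-1)})z$. Hence the target is a free $A$-module, and $W\otimes Z$ is projective.
\end{proof}

We can now prove Theorem A, in a slightly stronger form.

\begin{theorem}\label{thm:flat}
Let $H$ be a weakly finite Hopf algebra with bijective antipode, and let $K$ be a Hopf subalgebra. Suppose that $e_K(C)$ is bounded as $C$ runs over the simple subcoalgebras of $K$; this holds, in particular, if $\omega(C)$ is bounded. Then $S(K)=K$, and $H$ is left and right faithfully flat over $K$.
\end{theorem}

\begin{proof}
The remark about $\omega$ follows from \eqref{eq:e-omega}. The hypothesis makes $K$ admissible. It depends only on the Hopf algebra $K$, so the isomorphic Hopf subalgebra $K':=S^2(K)$ is admissible as well.

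For $x\in K$ we have
\[
\epsilon(x)1-x=\sum x_{(1)}\bigl(S(x_{(2)})-\epsilon(x_{(2)})1\bigr).
\]
Thus $K^+\subseteq K\,S(K)^+$. The same computation in $S(K)$ gives $S(K)^+\subseteq S(K)\,K'^+$, and so $K^+=KK'^+$. Hence $M=K/K'$, which is a Hopf module for the pair $K'\subseteq H$, satisfies $M=MK'^+$. By Proposition~\ref{prop:fibre}(a), $K'=K$, and therefore $S(K)=K$.

By Proposition~\ref{prop:fibre}(b), both $H$ and $H/K$ are flat right $K$-modules. Flatness of $H/K$ implies that $Z\to H\otimes_KZ$ is injective for every left $K$-module $Z$. So $H$ is faithfully flat on the right. The statement on the left follows by applying $S$, which is an anti-automorphism of $H$ preserving $K$.
\end{proof}

\section{Affineness of Noetherian Hopf Algebras}\label{sec:6}

Let $H$ be a left or right Noetherian Hopf algebra. By Lemma~\ref{lem:Sc}, the results of Sections~\ref{sec:2}--\ref{sec:5} apply both to $H$ and to the Hopf algebra $H^{\mathrm{op}}$, which has the opposite multiplication, the same coalgebra structure, and antipode $S^{-1}$. Using both allows us to pass from generation as a Hopf algebra to generation as an algebra.

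\begin{lemma}\label{lem:affine}
Let $H$ be a left or right Noetherian Hopf algebra, and let $E_0$ be a finite-dimensional subspace of $H$. Suppose that every Hopf subalgebra of $H$ containing $E_0$ is admissible in $H$, and that the same holds for $H^{\mathrm{op}}$. Then $H$ is affine.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Sc}, there is a finite-dimensional subcoalgebra $E\supseteq E_0$ such that $E\cap H^+$ generates $H^+$ both as a left ideal and as a right ideal. For $n\ge0$, let $B_n$ be the subalgebra generated by $E,S(E),\ldots,S^n(E)$. It is an affine sub-bialgebra.

The union $K=\bigcup_nB_n$ is a Hopf subalgebra containing $E_0$, and $HK^+=H^+$. By Proposition~\ref{prop:fibre}(a), $K=H$. Hence $S^{-1}(E)\subseteq B_n$ for some $n$. For this $n$, the anti-automorphism $S^{-1}$ maps each of $E,S(E),\ldots,S^n(E)$ into $B_n$, so $S^{-1}(B_n)\subseteq B_n$.

Thus $B_n$ is a Hopf subalgebra of $H^{\mathrm{op}}$ containing $E_0$, and $B_n^+H=H^+$. Proposition~\ref{prop:fibre}(a), applied to $H^{\mathrm{op}}$, gives $B_n=H$.
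\end{proof}

\begin{definition}
A simple subcoalgebra $D$ of $H$ is \textit{moderate} if there is a real number $N\ge1$ such that $\omega(C)\le N$ for every simple subcoalgebra $C$ with $DC+CD\not\subseteq H_{(0)}$.
\end{definition}

\begin{theorem}\label{thm:criterion}
For a left or right Noetherian Hopf algebra $H$, the following are equivalent:
\begin{itemize}
\item[(a)] $H$ is affine;
\item[(b)] some affine subalgebra of $H$ contains every simple subcoalgebra that is not moderate.
\end{itemize}
\end{theorem}

\begin{proof}
Only (b) $\Rightarrow$ (a) needs proof. Let $E_0$ be a finite-dimensional generating subspace of the subalgebra in (b), and let $K\supseteq E_0$ be a Hopf subalgebra of $H$. Let $W$ be a simple comodule with $C_W\not\subseteq K$. Then $C_W$ is moderate, say with bound $N$.

Let $V$ be a simple $K$-comodule. If $C_WC_V\subseteq H_{(0)}$, then $W\otimes V$ is semisimple, so condition (ii) of Definition~\ref{def:admissible} holds with $P=\K$. Otherwise $e_K(C_V)\le\omega(C_V)\le N$ by \eqref{eq:e-omega}, so condition (i) holds. Hence $K$ is admissible.

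The Hopf algebras $H$ and $H^{\mathrm{op}}$ have the same simple subcoalgebras, the same growth rates and the same moderate subcoalgebras. So the argument applies to $H^{\mathrm{op}}$ as well, and Lemma~\ref{lem:affine} shows that $H$ is affine.
\end{proof}

If $H_{[0]}$ is affine, then (b) holds with the subalgebra $H_{[0]}$. If $H_{(0)}$ is a subalgebra, then every simple subcoalgebra is moderate. This recovers the corresponding results of \cite{JZ2026}. Our main application is the following.

\begin{corollary}\label{cor:bounded}
Let $H$ be a left or right Noetherian Hopf algebra whose simple subcoalgebras have bounded growth rates. Then $H$ is affine. Moreover, $H$ is left and right faithfully flat over each of its Hopf subalgebras, and each of them is Noetherian and affine.
\end{corollary}

\begin{proof}
Every simple subcoalgebra is moderate, so $H$ is affine by Theorem~\ref{thm:criterion}. By Theorem~\ref{thm:flat}, $H$ is faithfully flat over any Hopf subalgebra $K$. Then $IH\cap K=I$ for every right ideal $I$ of $K$, so $K$ is right Noetherian. The first assertion now applies to $K$.
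\end{proof}

The hypothesis holds if the simple comodules have bounded dimension. It also holds if each simple subcoalgebra generates an algebra of subexponential growth, since then every growth rate equals $1$. The next example shows how it differs from the earlier hypotheses.

\begin{example}
Let $q\in\mathbb C$ be a root of unity of odd order greater than $1$. Let $\Gamma=\mathbb Z^2\rtimes\mathbb Z$, where a generator of $\mathbb Z$ acts by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. The Noetherian Hopf algebra $H=\mathcal O_q(SL_2)\otimes\mathbb C\Gamma$ contains a free subalgebra of rank two (see \cite[Example 4.1]{HTWZ2026}). It is generated by its coradical, which is not a subalgebra, and its simple comodules have unbounded dimension. Its simple subcoalgebras have the form $C\otimes\mathbb Cg$, with $C\subseteq\mathcal O_q(SL_2)$ simple and $g\in\Gamma$. Each has growth rate $1$, because $\mathcal O_q(SL_2)$ has polynomial growth.
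\end{example}

We now use condition (ii) of Definition~\ref{def:admissible} with a non-trivial $P$. The Hopf coradical $H_{[0]}$, introduced in \cite{AC2013}, is a Hopf subalgebra when $S$ is bijective. Recall that a Hopf algebra is \textit{co-Frobenius} if it has a non-zero integral. In that case the injective hull of its trivial comodule is finite-dimensional \cite[Theorem 5.3.2]{DNR2001}.

\begin{theorem}\label{thm:coFrob}
A left or right Noetherian Hopf algebra $H$ is affine if its Hopf coradical $H_{[0]}$ is co-Frobenius.
\end{theorem}

\begin{proof}
Let $P$ be a non-zero finite-dimensional injective $H_{[0]}$-comodule. It is a direct summand of a finite direct power of $H_{[0]}$. If $X$ is a finite-dimensional $H_{[0]}$-comodule, then $X\otimes H_{[0]}\cong H_{[0]}^{|X|}$ by \eqref{eq:absorb}, so $X\otimes P$ is an injective $H_{[0]}$-comodule. Applying this to subcomodules, we see that every finite-dimensional $H_{[0]}$-comodule is $P$-split.

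In particular, $W\otimes V$ is $P$-split for all simple comodules $W$ and $V$. Hence every Hopf subalgebra containing $C_P$ is admissible. Injectivity of $P$ depends only on the coalgebra structure, so the same holds in $H^{\mathrm{op}}$. Now apply Lemma~\ref{lem:affine} with $E_0=C_P$.
\end{proof}

Finitely many simple subcoalgebras always lie in an affine subalgebra. Theorem~\ref{thm:criterion} therefore places the following constraint on a counterexample to the Wu--Zhang question.

\begin{corollary}\label{cor:counter}
Let $H$ be a Noetherian Hopf algebra that is not affine. Then $H$ has infinitely many simple subcoalgebras $D$ with the following property: there are simple subcoalgebras $C_1,C_2,\ldots$ such that $\omega(C_i)\to\infty$ and $DC_i+C_iD\not\subseteq H_{(0)}$ for all $i$.
\end{corollary}

\begin{remark}
The proofs of Theorems~\ref{thm:criterion} and \ref{thm:coFrob} use only three consequences of the Noetherian property: $H$ is weakly finite, $S$ is bijective, and $H^+$ is finitely generated as a one-sided ideal. Both theorems hold under these three assumptions. We do not know whether the ascending chain condition forces the growth rates of the simple subcoalgebras to be bounded. By Corollary~\ref{cor:bounded}, a proof that it does would answer the Wu--Zhang question.
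\end{remark}

\end{document}
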